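\documentclass{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\begin{document}

\title{A Short Proof of the Gromov-Hausdorff\\ Convergence Theorem for Circle Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Plaut and Wilkins proved that along a Gromov-Hausdorff convergent sequence of
compact geodesic spaces, circle covers at scales bounded away from zero
subconverge to a circle cover of the limit, with eventually isomorphic deck
groups. We give a short, self-contained proof. The whole sequence is placed in
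one compact metric space, so that all of the circle covers are described by
normal subgroups of a single group. Only finitely many subgroups can occur,
and so along a subsequence the covers lie side by side in one fixed space. No
facts about the covering spectrum are needed.
\end{abstract}

\section{Introduction}

Christina Sormani and Guofang Wei (\cite{SW1}, \cite{SW2}) attached to each
compact geodesic space $X$ a family of covering spaces, each of which unwinds
the holes above a given size. Conrad Plaut and Jay Wilkins (\cite{PW},
\cite{PW2}) obtained the same family, up to a change of parameter, from the
discrete homotopies of Valera Berestovskii and Plaut (\cite{BP}). In their
notation the covers are $X_{\varepsilon}$, with deck groups
$\pi_{\varepsilon}(X)$. Sormani and Wei showed that if $X_{i}$ converges to
$X$, then a subsequence of the covers at a fixed scale converges to a covering
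space of $X$ (Theorem 3.6, \cite{SW1} and Proposition 7.3, \cite{SW2}). This
limit need not belong to the family.

Plaut and Wilkins identified the limit by enlarging the family. A
\textit{circle cover} $X_{\varepsilon}^{\mathcal{T}}$, with deck group
$\pi_{\varepsilon}^{\mathcal{T}}(X)$, is obtained from $X_{\varepsilon}$ by
closing up the lifts of a collection $\mathcal{T}$ of \textit{essential
circles} (Definition \ref{circle}). The main theorem of \cite{PW2} is the
following. An arrow denotes Gromov-Hausdorff convergence, which is pointed in
the case of covers.

\begin{theorem}[Plaut-Wilkins]
\label{main}Let $X_{i}\rightarrow X$ be a convergent sequence of compact
geodesic spaces. For each $i$, let $\varepsilon_{i}>0$ and let
$\mathcal{T}_{i}$ be a collection of essential $\tau$-circles in $X_{i}$, for
various $\tau\geq\varepsilon_{i}$. Let $\varepsilon$ be any number with
$0<\varepsilon\leq\liminf\varepsilon_{i}$. Then there is a finite collection
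$\mathcal{T}$ of essential $\tau$-circles in $X$, for various
$\tau\geq\varepsilon$, such that along a subsequence
\[
(X_{i})_{\varepsilon_{i}}^{\mathcal{T}_{i}}\rightarrow X_{\varepsilon}^{\mathcal{T}}
\qquad\text{and}\qquad
\pi_{\varepsilon_{i}}^{\mathcal{T}_{i}}(X_{i})\cong\pi_{\varepsilon}^{\mathcal{T}}(X).
\]
\end{theorem}

In \cite{PW2} the collections $\mathcal{T}_{i}$ are assumed to be finite, but
we will not need this. The basepoints of the $X_{i}$ are taken to converge to
that of $X$. Arbitrary basepoints in the $X_{i}$ converge to some point of $X$
after passing to a subsequence.

The proof in \cite{PW2}, which is the only earlier one known to us, has four
main ingredients. The first two are the discreteness of the homotopy critical
spectrum and a uniform bound from \cite{PW} on the number of inequivalent
essential circles. The third is a description of the kernels of the maps
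between the groups $\pi_{\varepsilon}(X)$, obtained by crossing the critical
values one at a time. The fourth is a series of distortion estimates for maps
induced by almost isometries, which are then shown to be equivariant and
passed to quotients. Our proof does without the first two. It replaces the
third by the choice of a shortest loop, and the fourth by one application of
the triangle inequality. It uses no theorem from the papers above, and the
only outside tools are the Arzel\`{a}-Ascoli Theorem and Kuratowski's
isometric embedding of a metric space in a Banach space.

The idea is to put $X$ and all of the $X_{i}$ in one compact space $Z$, and to
work in the single group $\Gamma=\pi_{\delta}(Z)$, where
$\delta=\varepsilon/3$. Each circle cover in the theorem is the part of
$Z_{\delta}/N_{i}$ that lies over $X_{i}$, for a normal subgroup $N_{i}$ of
$\Gamma$. The $N_{i}$ are generated by loops of bounded length, so only
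finitely many of them are distinct, and we may assume that they are all equal.
The deck groups then coincide, and the covers converge to the part of the same
space that lies over $X$. It remains only to check that this is a circle
cover.

The individual steps have precedents. Putting a convergent sequence in one
compact space goes back to Gromov (\cite{G2}). Sormani and Wei transferred
loops between nearby spaces (Theorem 3.4, \cite{SW1}), and applied the
Arzel\`{a}-Ascoli Theorem to the lifting of loops (\cite{SW2}). Versions of
Lemmas \ref{ladder} and \ref{compact} appear in \cite{PW} and in the work of
Virk (\cite{V}), and Plaut proved a related finiteness theorem for covers
(\cite{P}). The role of loops of length less than $3\varepsilon$, and the fact
that essential circles generate the kernels, are known from \cite{PW},
\cite{PW2} and \cite{V}. Our shortest loop argument is that of Gromov's short
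basis (\cite{G1}), which is applied to the covering spectrum in \cite{SW2} and
\cite{dGS}. What we add is the use of one group for the whole sequence, and
the short route to Theorem \ref{main} that it provides.

Section 2 contains the definitions, two basic lemmas, and an example that
clarifies the definition of circle cover. In Section 3 we describe the circle
covers of subspaces of $Z$ in terms of $\Gamma$. Theorem \ref{main} is proved
in Section 4, and Section 5 contains some closing remarks.

\section{Background and an Example}

Let $Z$ be a connected metric space with basepoint $o$, and let $\eta>0$. An
$\eta$\textit{-chain} is a finite sequence $\alpha=\{x_{0},\dots,x_{n}\}$ in
which consecutive points are less than $\eta$ apart. Its length $L(\alpha)$ is
the sum of these distances. We write $\ast$ for concatenation and
$\overline{\alpha}$ for the reversal, and we identify $\{x,x\}$ with $\{x\}$.
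A \textit{basic move} passes from one $\eta$-chain to another with the same
endpoints by inserting or deleting a point. Chains related by finitely many
basic moves are $\eta$\textit{-homotopic}, and a chain that is
$\eta$-homotopic to a single point is $\eta$\textit{-null}. The classes
$[\alpha]_{\eta}$ of chains starting at $o$ form the space $Z_{\eta}$, with
the metric
\[
d([\alpha]_{\eta},[\beta]_{\eta})=\inf\{L(\kappa):[\alpha\ast\kappa]_{\eta}=[\beta]_{\eta}\}.
\]
The classes of closed chains at $o$ form the group $\pi_{\eta}(Z)$, which acts
isometrically on $Z_{\eta}$ by concatenation on the left.

All paths will be rectifiable, and a \textit{loop} is a closed path. Cutting a
path $c$ into arcs of length less than $\eta$ produces an $\eta$-chain, called
an $\eta$\textit{-subdivision} of $c$. Adding a cut point is a basic move, so
all $\eta$-subdivisions have the same class $[c]_{\eta}$. We may therefore
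treat paths as chains. For example,
\begin{equation}
\text{every loop of length less than }3\eta\text{ is }\eta\text{-null,}
\label{short}
\end{equation}
because it has a subdivision $\{x,y,z,x\}$, from which $y$ and then $z$ may be
deleted. In a geodesic space, joining the consecutive points of an
$\eta$-chain by geodesics produces a path with the same length and class,
called a \textit{chording}.

A loop $c$ based at any point determines a conjugacy class of $\pi_{\eta}(Z)$,
consisting of the elements $[\alpha\ast c\ast\overline{\alpha}]_{\eta}$, where
$\alpha$ is a chain from $o$ to that point. We say that $c$ \textit{lies in} a
normal subgroup if this class does. In the same way, we speak of the normal
subgroup \textit{generated} by a collection of loops.

\begin{definition}
\label{circle}Let $A$ be a compact geodesic space. An essential $\tau$-circle
in $A$ is a loop of length $3\tau$ that is not $\tau$-null. Given a collection
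$\mathcal{T}$ of essential $\tau$-circles, for various $\tau\geq\eta$, let
$K_{\eta}(\mathcal{T})$ be the normal subgroup of $\pi_{\eta}(A)$ that they
generate. The corresponding circle cover is
$A_{\eta}^{\mathcal{T}}=A_{\eta}/K_{\eta}(\mathcal{T})$ with the quotient
metric, and its deck group is
$\pi_{\eta}^{\mathcal{T}}(A)=\pi_{\eta}(A)/K_{\eta}(\mathcal{T})$.
\end{definition}

Chording preserves length and subdividing does not increase it, so
$A_{\eta}^{\mathcal{T}}$ can be described entirely by paths. Its points are
represented by the paths in $A$ that start at $o$. Two paths $\alpha,\beta$
represent the same point when they have the same endpoint and
$\alpha\ast\overline{\beta}$ lies in $K_{\eta}(\mathcal{T})$. In general,
their distance is the infimum of the lengths of the paths $\kappa$ in $A$ for
which $\alpha\ast\kappa$ and $\beta$ represent the same point.

\begin{lemma}
\label{ladder}Let $x_{0},\dots,x_{n}$ and $y_{0},\dots,y_{n}$ be points of $Z$
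with $d(x_{j-1},x_{j})\leq\frac{\delta}{2}$ and
$d(x_{j},y_{j})<\frac{\delta}{4}$ for all $j$. Then
$\{x_{0},\dots,x_{n},y_{n}\}$ and $\{x_{0},y_{0},\dots,y_{n}\}$ are
$\delta$-homotopic $\delta$-chains.
\end{lemma}

\begin{proof}
Each set $\{x_{j-1},x_{j},y_{j-1},y_{j}\}$ has diameter less than $\delta$.
Hence two basic moves change $\{x_{j-1},x_{j},y_{j}\}$ into
$\{x_{j-1},y_{j-1},y_{j}\}$. Perform them for $j=n,\dots,1$.
\end{proof}

\begin{lemma}
\label{compact}Let $Z$ be compact and $\delta>0$. Any sequence of constant
speed loops $[0,1]\rightarrow Z$ of length at most $R$ has a subsequence
$c_{k}$ converging uniformly to a loop $c$, such that
$L(c)\leq\liminf L(c_{k})$ and every $c_{k}$ determines the same conjugacy
class of $\pi_{\delta}(Z)$ as $c$. In particular, the loops of length at most
$R$ determine only finitely many conjugacy classes.
\end{lemma}

\begin{proof}
The loops are $R$-Lipschitz. The Arzel\`{a}-Ascoli Theorem gives an
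$R$-Lipschitz limit $c$, and length is lower semicontinuous. Fix
$n>2R/\delta$. For large $k$, Lemma \ref{ladder} applies to the subdivisions
$x_{j}=c(j/n)$ and $y_{j}=c_{k}(j/n)$, and shows that $c$ and $c_{k}$ are
conjugate.
\end{proof}

The rest of this section compares Definition \ref{circle} with the wording of
\cite{PW2}, and is not used in the proof.

\begin{remark}
In \cite{PW2} an essential circle is the image of the loop. This makes no
difference, because the loop is isometrically embedded: a shortcut would split
it into two loops that are $\tau$-null by (\ref{short}). Also, Definition 19
of \cite{PW2} records a circle by a \emph{triad} of three equally spaced
points, together with a refinement along geodesics joining them. We use one
refinement for each member of $\mathcal{T}$, namely a subdivision of the
circle. This agrees with the statement of the theorem there, with its proof,
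and with the generators listed in Remark 20 of that paper. One might instead
close up \emph{all} geodesic triangles on each triad. The resulting covers of
the $X_{i}$ are still allowed in Theorem \ref{main}, since $\mathcal{T}_{i}$
may be infinite. But the limit need not be of that form, as the next example
shows.
\end{remark}

\begin{example}
Let $X$ be the graph with vertices $v_{j}$, $j\in\mathbb{Z}/6$, and two unit
edges $a_{j},b_{j}$ from $v_{j}$ to $v_{j+1}$. Form $X_{i}$ by lengthening each
$b_{j}$ to $1+\frac{1}{i}$. Take $\varepsilon_{i}=\varepsilon=\frac{1}{2}$, so
that the $\varepsilon$-covers are the universal covers. The hexagon
$a=a_{0}\cdots a_{5}$ is an essential $2$-circle, since loops of length less
than $6$ have winding number zero. In $X_{i}$ it is the only geodesic triangle
on the triad $\{v_{0},v_{2},v_{4}\}$. The covers $(X_{i})_{1/2}^{\{a\}}$
converge to $Y=X_{1/2}^{\{a\}}$, whose deck group is free on the six bigons.
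Thus $Y$ contains embedded circles of length $6$, but none of length $2$.

Every essential triad of $X$ lies on a bigon or on a hexagon. In the second
case each side contains a whole edge, which may be exchanged for its twin. So
closing up all geodesic triangles on a triad always closes up a bigon. The
covers of $X$ obtained in this way at scale $\frac{1}{2}$ are therefore trees
or contain embedded circles of length $2$, and none is isometric to $Y$.
\end{example}

\section{Covering Maps and Quotients}

We now fix a compact connected metric space $Z$ with basepoint $o$ and a
number $\delta>0$. We put $\Gamma=\pi_{\delta}(Z)$ and write $\simeq$ for
$\delta$-homotopy in $Z$.

\begin{definition}
A closed subset $A\subset Z$ containing $o$ is admissible if it is geodesic in
the induced metric and every point of $Z$ is less than $\frac{\delta}{4}$ from
a point of $A$. We let $H_{A}(r)$ denote the normal subgroup of $\Gamma$
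generated by the loops in $A$ of length less than $r$.
\end{definition}

Throughout this section $A$ is admissible. Choose a function
$\rho:Z\rightarrow A$ that is the identity on $A$ and moves each point less
than $\frac{\delta}{4}$.

\begin{lemma}
\label{push}Every $\delta$-chain in $Z$ with endpoints in $A$ is
$\delta$-homotopic to a path in $A$.
\end{lemma}

\begin{proof}
For consecutive points $z,z'$ of the chain, let $m\in A$ be a midpoint of
$\rho(z)$ and $\rho(z')$. Then $m$ is less than $\frac{3\delta}{4}$ from both
of these points, and hence less than $\delta$ from $z$ and $z'$. Therefore
\[
\{z,z'\}\simeq\{z,m,z'\}\simeq\{z,\rho(z),m,\rho(z'),z'\}.
\]
Once this is done for every step, each original interior point $z$ stands
between two copies of $\rho(z)$ and may be deleted. What remains is a
$\delta$-chain in $A$, and we take a chording of it.
\end{proof}

\begin{proposition}
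\label{kernel}For $\eta\geq2\delta$ there is an epimorphism
$\rho_{\#}:\Gamma\rightarrow\pi_{\eta}(A)$ that takes the class of each loop in
$A$ to the class of the same loop. Its kernel is $H_{A}(3\eta)$.
\end{proposition}

\begin{proof}
The function $\rho$ takes $\delta$-chains in $Z$ to $\eta$-chains in $A$ and
basic moves to basic moves, so it induces a homomorphism $\rho_{\#}$. It fixes
every $\delta$-subdivision of a path in $A$. This gives the assertion about
loops, and surjectivity follows by chording. By (\ref{short}), the kernel
contains $H=H_{A}(3\eta)$.

For the reverse inclusion, write $c\equiv c'$ when $c,c'$ are paths in $A$
with the same endpoints and $c\ast\overline{c'}$ lies in $H$. This is an
equivalence relation that respects concatenation, and it holds whenever
$L(c)+L(c')<3\eta$. Comparing arc by arc, we see that a path is equivalent to
every chording of each of its $\eta$-subdivisions. A basic move changes a
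chording by exchanging one side of a geodesic triangle of perimeter less than
$3\eta$ for the other two, so it also preserves the equivalence class. Hence
every loop that is $\eta$-null in $A$ lies in $H$. By Lemma \ref{push}, every
element of the kernel is represented by such a loop.
\end{proof}

Given a normal subgroup $N$ of $\Gamma$, let $W=Z_{\delta}/N$. Its points are
represented by the $\delta$-chains in $Z$ starting at $o$, where $\alpha$ and
$\beta$ are identified when they have the same endpoint and
$[\alpha\ast\overline{\beta}]_{\delta}\in N$. If $v\in W$ has endpoint $z$ and
$\kappa$ is a $\delta$-chain or path starting at $z$, then $v\ast\kappa\in W$
is well defined and depends only on $v$ and $[\kappa]_{\delta}$. Let
$W_{A}\subset W$ consist of the points whose endpoint is in $A$, with the
distance
\[
d_{A}(v,w)=\inf\{L(\kappa):\kappa\text{ is a path in }A\text{ and }v\ast\kappa=w\}.
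\]
This is finite by Lemma \ref{push}, and positive for $v\neq w$ by
(\ref{short}). The basepoint of $W_{A}$ is the class of $\{o\}$.

\begin{corollary}
\label{model}Let $\eta\geq2\delta$ and let $\mathcal{T}$ be a collection of
essential circles in $A$ as in Definition \ref{circle}. If $N$ is the normal
subgroup of $\Gamma$ generated by $H_{A}(3\eta)$ and $\mathcal{T}$, then
$\pi_{\eta}^{\mathcal{T}}(A)\cong\Gamma/N$, and there is a basepoint
preserving isometry from $A_{\eta}^{\mathcal{T}}$ onto $W_{A}$.
\end{corollary}

\begin{proof}
By Proposition \ref{kernel}, $N=\rho_{\#}^{-1}(K_{\eta}(\mathcal{T}))$, which
gives the isomorphism. By Lemma \ref{push}, the points of $W_{A}$, like those
of $A_{\eta}^{\mathcal{T}}$, are represented by the paths in $A$ starting at
$o$. A loop in $A$ lies in $N$ exactly when it lies in
$K_{\eta}(\mathcal{T})$, so both spaces make the same identifications among
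these paths. Their distances are then infima over the same sets of paths.
\end{proof}

We will call a loop $c$ in $A$ \textit{irreducible in }$A$ if it does not lie
in $H_{A}(L(c))$. In other words, it is not in the normal subgroup of $\Gamma$
generated by the shorter loops of $A$.

\begin{proposition}
\label{irreducible}The following hold.

\begin{enumerate}
\item[\emph{1.}] A loop in $A$ of length $3\tau\geq6\delta$ is irreducible in
$A$ if and only if it is an essential $\tau$-circle in $A$.

\item[\emph{2.}] Irreducible loops have length at most
$\max\{6\delta,\,3\operatorname{diam}Z\}$.

\item[\emph{3.}] $H_{A}(r)$ is the normal subgroup generated by the
irreducible loops in $A$ of length less than $r$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first part is Proposition \ref{kernel} with $\eta=\tau$. The second
follows from the first, since every loop is $\tau$-null when
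$\tau>\operatorname{diam}Z$. For the third, let $M$ be the normal subgroup
generated by those irreducible loops, and suppose that some loop in $A$ of
length less than $r$ does not lie in $M$. By Lemma \ref{compact}, applied to a
minimizing sequence, there is a shortest such loop $c$. Then
$H_{A}(L(c))\subset M$, so $c$ is irreducible. But then $c$ is one of the
generators of $M$, a contradiction.
\end{proof}

\section{Gromov-Hausdorff Convergence}

We keep the notation of Section 3. For $\sigma>0$, put
\[
f_{\sigma}(t)=t+2\sigma\left(1+\frac{2t}{\delta}\right).
\]
As $\sigma\rightarrow0$, $f_{\sigma}(t)\rightarrow t$ uniformly on bounded
sets. The next lemma is the only length estimate that we need.

\begin{lemma}
\label{shadow}Let $A,B$ be admissible sets at Hausdorff distance less than
$\sigma\leq\frac{\delta}{4}$. Let $\kappa$ be a path in $A$ from $a$ to $a'$,
and let $b,b'\in B$ satisfy $d(a,b)<\sigma$ and $d(a',b')<\sigma$. Then there
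is a path $\kappa'$ in $B$ from $b$ to $b'$ such that
\[
\kappa\ast\{a',b'\}\simeq\{a,b\}\ast\kappa'
\qquad\text{and}\qquad
L(\kappa')\leq f_{\sigma}(L(\kappa)).
\]
\end{lemma}

\begin{proof}
Cut $\kappa$ into $n=\lfloor2L(\kappa)/\delta\rfloor+1$ arcs of equal length,
with endpoints $x_{0},\dots,x_{n}$. Choose $y_{j}\in B$ with
$d(x_{j},y_{j})<\sigma$, where $y_{0}=b$ and $y_{n}=b'$. Let $\kappa'$ be a
chording of $\{y_{0},\dots,y_{n}\}$ in $B$. Lemma \ref{ladder} gives the
homotopy, and the triangle inequality gives
$L(\kappa')\leq L(\kappa)+2n\sigma$.
\end{proof}

Recall that pointed convergence $(Y_{i},p_{i})\rightarrow(Y,p)$ means the
following (Definition 8.1.1, \cite{BBI}). For any $R,s>0$ and all large $i$,
there is a function $B(p_{i},R)\rightarrow Y$ that takes $p_{i}$ to $p$,
changes distances by less than $s$, and has every point of $B(p,R-s)$ within
$s$ of its image.

\begin{proposition}
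\label{converge}Let $X_{i},X$ be admissible sets such that $X_{i}$ converges
to $X$ in the Hausdorff metric. Then $W_{X_{i}}\rightarrow W_{X}$ for every
normal subgroup $N$ of $\Gamma$.
\end{proposition}

\begin{proof}
Choose $\sigma_{i}\rightarrow0$ with
$d_{H}(X_{i},X)<\sigma_{i}\leq\frac{\delta}{4}$. Call $v\in W_{X_{i}}$ and
$v'\in W_{X}$ \textit{partners} if $v'=v\ast\{a,b\}$ with
$d(a,b)<\sigma_{i}$, or equivalently $v=v'\ast\{b,a\}$. Every point of either
space has a partner, and the basepoints are partners.

Suppose that $v'=v\ast\{a,b\}$ and $w'=w\ast\{a',b'\}$ are partners of $v$ and
$w$. If $\kappa$ is a path in $X_{i}$ with $v\ast\kappa=w$, then the path
$\kappa'$ in $X$ given by Lemma \ref{shadow} satisfies
\[
v'\ast\kappa'=v\ast\{a,b\}\ast\kappa'=v\ast\kappa\ast\{a',b'\}=w'.
\]
Taking the infimum over $\kappa$, and then exchanging the roles of the two
spaces, we obtain
\begin{equation}
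d_{X}(v',w')\leq f_{\sigma_{i}}(d_{X_{i}}(v,w))
\qquad\text{and}\qquad
d_{X_{i}}(v,w)\leq f_{\sigma_{i}}(d_{X}(v',w')).
\label{estimate}
\end{equation}
Now send each point of $W_{X_{i}}$ to one of its partners, and basepoint to
basepoint. By (\ref{estimate}), the distortion of this function on the
$R$-ball tends to $0$. Also by (\ref{estimate}), for large $i$ each point $w'$
of the $(R-s)$-ball of $W_{X}$ has a partner $w$ in the $R$-ball, and the
image of $w$ is within $f_{\sigma_{i}}(0)=2\sigma_{i}$ of $w'$.
\end{proof}

\begin{proof}[Proof of Theorem \protect\ref{main}]
Choose metrics on the disjoint unions $X\sqcup X_{i}$, extending the given
ones, for which the Hausdorff distances and the distances between basepoints
tend to $0$. Glue these unions along $X$ and embed the result isometrically in
a Banach space. Translate each $X_{i}$ so that its basepoint becomes the
basepoint $o$ of $X$. The translation vectors tend to $0$, so we still have
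$d_{H}(X_{i},X)\rightarrow0$.

Put $\delta=\varepsilon/3$. After discarding finitely many terms, we have
$\varepsilon_{i}\geq2\delta$ and $d_{H}(X_{i},X)<\frac{\delta}{8}$ for all
$i$. Then $Z=X\cup\bigcup_{i}X_{i}$ is compact and connected, and $X$ and all
of the $X_{i}$ are admissible. Lemma \ref{shadow}, with $a=a'$ and $b=b'$,
gives the following.

\begin{quote}
$(\dagger)$ For each loop $c$ in $X$ there are loops $c^{i}$ in $X_{i}$ that
determine the same conjugacy class of $\Gamma$ as $c$ and satisfy
$\limsup L(c^{i})\leq L(c)$.
\end{quote}

\textit{Choice of the subsequence.} Let $N_{i}$ be the normal subgroup of
$\Gamma$ generated by $H_{X_{i}}(3\varepsilon_{i})$ and $\mathcal{T}_{i}$. Let
$\mathcal{E}_{i}$ be the set of conjugacy classes determined by the members of
$\mathcal{T}_{i}$ and by the irreducible loops in $X_{i}$ of length less than
$3\varepsilon_{i}$. By Proposition \ref{irreducible}, $\mathcal{E}_{i}$
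generates $N_{i}$, and all of these loops are irreducible in $X_{i}$ and have
length bounded independently of $i$. By Lemma \ref{compact}, the
$\mathcal{E}_{i}$ are therefore subsets of one finite set. We pass to a
subsequence along which $\mathcal{E}_{i}=\mathcal{E}$ is constant, and hence
so is $N_{i}=N$.

\textit{Each class in $\mathcal{E}$ is determined by an irreducible loop in
$X$.} For each $i$, choose an irreducible loop $c_{i}$ in $X_{i}$ that
determines the class. By Lemma \ref{compact}, some subsequence of the $c_{i}$
converges to a loop $c$ in the same class, with $L(c)\leq\liminf L(c_{i})$
along that subsequence. The loop $c$ is in $X$, because
$d_{H}(X_{i},X)\rightarrow0$. Suppose that $c$ is not irreducible in $X$. Then
it lies in the normal subgroup generated by \textit{finitely many} loops in
$X$ that are shorter than $c$. By $(\dagger)$, for large $i$ in the
subsequence each of these is conjugate to a loop in $X_{i}$ that is shorter
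than $c_{i}$. This contradicts the irreducibility of $c_{i}$.

\textit{Identification of the limit.} Choose one irreducible loop in $X$ for
each class in $\mathcal{E}$, and let $\mathcal{T}$ consist of the chosen loops
of length at least $3\varepsilon$. By Proposition \ref{irreducible},
$\mathcal{T}$ is a finite collection of essential $\tau$-circles with
$\tau\geq\varepsilon$. Let $N'$ be the normal subgroup generated by
$H_{X}(3\varepsilon)$ and $\mathcal{T}$. All of the chosen loops lie in $N'$,
so $N\subset N'$. Conversely, the members of $\mathcal{T}$ lie in $N$. Since
$\varepsilon\leq\liminf\varepsilon_{i}$, $(\dagger)$ shows that each loop in
$X$ of length less than $3\varepsilon$ lies in
$H_{X_{i}}(3\varepsilon_{i})\subset N$ for large $i$. Hence $N'=N$.

Corollary \ref{model} now applies to every $X_{i}$ and to $X$, with the same
subgroup $N$. Together with Proposition \ref{converge}, it gives
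\[
\pi_{\varepsilon_{i}}^{\mathcal{T}_{i}}(X_{i})\cong\Gamma/N\cong\pi_{\varepsilon}^{\mathcal{T}}(X)
\qquad\text{and}\qquad
(X_{i})_{\varepsilon_{i}}^{\mathcal{T}_{i}}\cong W_{X_{i}}\rightarrow W_{X}\cong X_{\varepsilon}^{\mathcal{T}},
\]
as required.
\end{proof}

\section{Some Closing Remarks}

The isomorphisms of deck groups are compatible with the convergence. The group
$\Gamma/N$ acts on $W$ by concatenation on the left. This action restricts to
the deck action on each $W_{X_{i}}$ and on $W_{X}$, and it takes partners to
partners. Thus equivariance requires no separate argument.

The proof also describes the limits studied by Sormani and Wei. Suppose that
every $\mathcal{T}_{i}$ is empty and that
$\varepsilon_{i}\rightarrow\varepsilon$. The limit loops constructed above
then have length at most $3\varepsilon$, so $\mathcal{T}$ consists of
essential $\varepsilon$-circles only. In particular, if $X$ has no essential
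$\varepsilon$-circle, the limit is $X_{\varepsilon}$ itself. This recovers a
fact recorded in Section 4 of \cite{PW2}.

Finally, the positive lower bound on the $\varepsilon_{i}$ is what allows one
scale $\delta$, and hence one group, to serve for the whole sequence. The
examples in Section 2 of \cite{PW2} show that without it the covers may have
no convergent subsequence, or may converge to a space that does not cover $X$.

\end{document}
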